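\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{que}[theorem]{Question}

\newcommand{\res}{\upharpoonright}
\newcommand{\seq}{\subseteq}
\newcommand{\bsl}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\ps}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dom}{\operatorname{dom}}
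\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Col}{\mathrm{Coll}}
\newcommand{\CSR}{\mathsf{CSR}}
\newcommand{\Refl}{\mathsf{Refl}}
\newcommand{\PFA}{\mathsf{PFA}}

\begin{document}

\title[Destroying Club Stationary Reflection]{Destroying Club Stationary Reflection with a Chain Condition at $\aleph_2$ and $\aleph_{\omega+2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilton and Stejskalov\'a asked whether club stationary reflection at $\ka^{++}$ is preserved by all $\ka^+$-Knaster posets, or even by all $\ka^+$-c.c.\ posets. We show that it is when $2^\ka=\ka^+$, and that in general both answers are negative. We obtain Knaster counterexamples at $\aleph_2$, from the optimal hypothesis, and at double successors of inaccessibles. At $\aleph_{\om+2}$ we obtain a cardinal preserving $\aleph_{\om+1}$-c.c.\ counterexample. We also show that over any model of Martin's Maximum, a Knaster poset destroys simultaneous reflection for countable families of stationary subsets of $\om_2\cap\cof(\om)$.
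\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A standard way to combine compactness principles at a small cardinal is to force them first and to adjust the cardinal structure afterwards. This makes it important to know which principles survive which posets; see \cite{Honzik} for a survey. For stationary reflection there is a clean result, due to Honzik and Stejskalov\'a \cite{HS}: at $\ka^{++}$ it is preserved by every $\ka^+$-c.c.\ poset.

Less has been known about Magidor's club stationary reflection $\CSR(\ka^{++})$ (\cite{Magidor}; see also \cite{BNG} and \cite{GLS}). It is shown in \cite{HS} that Cohen forcing and Prikry forcing at $\ka$ preserve it. Gilton and Stejskalov\'a \cite{GS} proved preservation for all posets which are both $\ka^+$-c.c.\ and $\ka^+$-linked, and they used this to obtain $\CSR(\aleph_{\om+2})$ together with the tree property. They then asked whether the $\ka^+$-Knaster property, or the $\ka^+$-c.c.\ alone, is enough.

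In this paper we show that neither is enough. Below, $\Refl(\nu,S)$ says that any $\nu$ stationary subsets of $S$ have a common reflection point. Note that $\CSR(\ka^{++})$ implies $\Refl(\ka^+,\ka^{++}\cap\cof(\leq\ka))$.

\begin{theorem}\label{thm:regular}
Suppose that $\ka$ is $\om$ or strongly inaccessible, and that $\lam>\ka$ is weakly compact. There is a $\ka$-directed closed forcing extension in which
\begin{enumerate}
\item $\lam=\ka^{++}$ and $\CSR(\lam)$ holds;
\item some $\ka$-directed closed, $\ka^+$-Knaster poset of size $\lam$ forces that $\Refl(\ka,\lam\cap\cof(\ka))$ fails, and hence that $\CSR(\lam)$ fails.
\end{enumerate}
\end{theorem}

For $\ka=\om$ the hypothesis is optimal, since $\CSR(\om_2)$ makes $\om_2$ weakly compact in $L$ \cite{Magidor}. The next theorem uses the same large cardinals as \cite{GS}.

\begin{theorem}\label{thm:singular}
Suppose that there is a supercompact cardinal with a weakly compact cardinal above it. There is a model in which $\aleph_\om$ is strong limit, $\CSR(\aleph_{\om+2})$ holds, and some cardinal preserving $\aleph_{\om+1}$-c.c.\ poset forces that $\CSR(\aleph_{\om+2})$ fails.
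\end{theorem}

We do not obtain the Knaster property in Theorem \ref{thm:singular}. At $\om_2$, the phenomenon is not confined to specially prepared models.

\begin{theorem}\label{thm:pfa}
$\PFA$ implies that some Knaster poset of size $\om_2$ forces the failure of $\Refl(\om,\om_2\cap\cof(\om))$.
\end{theorem}

This applies in particular under Martin's Maximum, which implies $\Refl(\om_1,\om_2\cap\cof(\om))$ \cite{FMS}. Our last theorem shows that the number of stationary sets in Theorem \ref{thm:regular} cannot be lowered, and that every counterexample needs $2^\ka>\ka^+$.

\begin{theorem}\label{thm:positive}
Suppose that $\mu$ is regular and uncountable, $\CSR(\mu^+)$ holds, and $\ps$ is $\mu$-c.c.
\begin{enumerate}
\item $\ps$ forces $\Refl(n,\mu^+\cap\cof(<\mu))$ for all $n<\om$. More generally, if $\ka\leq\mu$ is regular, $\mu^{<\ka}=\mu$, and $\ps$ is $\ka$-closed, then $\ps$ forces $\Refl(\nu,\mu^+\cap\cof(<\mu))$ for all $\nu<\ka$.
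\item If $\mu^{<\mu}=\mu$, then $\ps$ forces $\CSR(\mu^+)$.
\end{enumerate}
\end{theorem}

All of the counterexamples come from one object. It assigns a club to \emph{each} ordinal of cofinality $\ka^+$ below $\ka^{++}$, in such a way that any two of the clubs share fewer than $\ka$ points of cofinality $\ka$. The main work is to add such a sequence while preserving enough stationary sets for Magidor's argument.

The paper is organized as follows. Section \ref{sec:prelims} fixes terminology and lists the results which we quote. In Section \ref{sec:ind} we prove Theorem \ref{thm:positive}, and we show how an almost disjoint club sequence yields a poset which destroys reflection. In Section \ref{sec:adding} we add such sequences and prove Theorem \ref{thm:pfa}. For uncountable $\ka$ this requires an iteration theorem for supports of size $\ka$. Section \ref{sec:models} contains the proofs of Theorems \ref{thm:regular} and \ref{thm:singular}.

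\section{Preliminaries}\label{sec:prelims}

\subsection{Combinatorial Principles}

A set of ordinals $S$ \emph{reflects} at $\de$ if $\cf(\de)>\om$ and $S\cap\de$ is stationary in $\de$.

\begin{definition}
For regular uncountable $\mu$, $\CSR(\mu^+)$ is the following statement: whenever $S\seq\mu^+\cap\cof(<\mu)$ is stationary, the set of $\de\in\mu^+\cap\cof(\mu)$ at which $S$ does not reflect is nonstationary.
\end{definition}

\subsection{Forcing and Embeddings}

A poset is \emph{$\nu$-closed} if descending sequences of length less than $\nu$ have lower bounds. The terms \emph{$\nu$-directed closed} and \emph{$\nu$-distributive} follow the same convention. A poset is \emph{$\nu$-linked} if it is a union of $\nu$ sets, each consisting of pairwise compatible conditions. It is \emph{$\nu$-Knaster} if among any $\nu$ conditions, some $\nu$ are pairwise compatible. We take $\Add(\ka,X)$ to consist of the partial functions from $X\times\ka$ to $\ka$ of size $<\ka$.

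We use the basic theory of proper forcing \cite{Shelah}. We also use the standard material in \cite{Cummings} on iterations, term forcing, Easton's lemma and lifting embeddings. Beyond this we need the following results.

\begin{fact}\label{fact:linked}
Assume $\CSR(\ka^{++})$.
\begin{enumerate}
\item \emph{(\cite[Theorem 3.7]{GS})} It is preserved by every $\ka^+$-c.c., $\ka^+$-linked poset.
\item \emph{(\cite{HS})} If $\ka^{<\ka}=\ka$, it is preserved by $\Add(\ka,\rho)$ for every $\rho$.
\end{enumerate}
\end{fact}

\begin{fact}[Shelah; see \cite{EisHandbook}]\label{fact:closed}
If $\nu$ is regular and uncountable, then stationary subsets of $\nu^+\cap\cof(<\nu)$ remain stationary after $\nu$-closed forcing.
\end{fact}

\begin{fact}[see \cite{Cummings}]\label{fact:absorb}
If $\lam^\ka=\lam$ and $\ps$ is $\ka^+$-closed of size at most $\lam$, then $\ps\times\Col(\ka^+,\lam)$ is forcing equivalent to $\Col(\ka^+,\lam)$.
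\end{fact}

\begin{fact}[\cite{EK}]\label{fact:EK}
If $\mu^{<\ka}=\mu$, then there are $\mu$ functions from $2^\mu$ to $\mu$ such that every partial function from $2^\mu$ to $\mu$ of size $<\ka$ is contained in one of them.
\end{fact}

\begin{fact}[\cite{Hauser}]\label{fact:wc}
Let $\lam$ be weakly compact. Let $M$ be a transitive model of enough set theory, of size $\lam$, with $\lam\in M$ and ${}^{<\lam}M\seq M$. Then there is an elementary $k:M\to N$ with critical point $\lam$, where $N$ is transitive, ${}^{<\lam}N\seq N$, and $M,k\in N$.
\end{fact}

\section{Indestructibility Results and Almost Disjoint Clubs}\label{sec:ind}

\subsection{Indestructibility results}

As in \cite{HS} and \cite{GS}, we apply reflection in the ground model to the set of possible members of a name.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Fix a large regular $\chi$. Let $\la M_\de:\de<\mu^+\ra$ be a continuous $\in$-chain of elementary submodels of $H(\chi)$ of size $\mu$. We require that $\mu+1\seq M_0$ and that $M_0$ contains $\ps$ and the condition and names under consideration. Let $C$ be the club of $\de$ with $M_\de\cap\mu^+=\de$, and fix $\de\in C\cap\cof(\mu)$. If $\ka\leq\mu$ and $\mu^{<\ka}=\mu$, then $M_\de$ is closed under sequences of length $<\ka$.

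Let $\dot S\in M_\de$ name a stationary subset of $\mu^+\cap\cof(<\mu)$. We claim that every $p\in\ps\cap M_\de$ has an extension \emph{in $M_\de$} which forces that $\dot S$ reflects at $\de$.

The set $T=\{\al:p\not\Vdash\al\notin\dot S\}$ is a stationary subset of $\mu^+\cap\cof(<\mu)$. It belongs to $M_\de$, and so does a club witnessing $\CSR(\mu^+)$ for it. Hence $T$ reflects at $\de$. Let $\dot D$ name a club in $\de$ which is disjoint from $\dot S$ if such a club exists. By the chain condition, some ground model club $D\seq\de$ is forced to be contained in $\dot D$. Take $\al\in T\cap D$. Since $\al\in M_\de$, there is $q\leq p$ in $M_\de$ forcing $\al\in\dot S$. Then $q$ forces that $\dot S$ meets $\dot D$, and therefore that $\dot S$ reflects at $\de$.

For (1), apply the claim to each of the given names in turn, taking lower bounds in $M_\de$ at limit steps.

For (2), let $X\seq\ps\cap M_\de$ be maximal among antichains of conditions in $M_\de$ forcing that $\dot S$ reflects at $\de$. Since $|X|<\mu$, we have $X\in M_\de$. By the claim, every condition in $M_\de$ is compatible with a member of $X$. By elementarity $X$ is a maximal antichain of $\ps$. Thus $\ps$ forces that $\dot S$ reflects at every $\de\in C\cap\cof(\mu)$.
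\end{proof}

\subsection{Almost Disjoint Club Sequences}

For the rest of the paper, $\ka$ is either $\om$ or strongly inaccessible, until it is singularized in Subsection \ref{ss:down}. A set is \emph{small} if it has size $<\ka$. An indexed family of sets is \emph{almost disjoint} if sets with distinct indices have small intersection.

\begin{definition}
An \emph{almost disjoint club sequence at $\ka$} is an almost disjoint family $\A=\la A_\de:\de\in\ka^{++}\cap\cof(\ka^+)\ra$ in which each $A_\de$ has the form $C\cap\cof(\ka)$ for a club $C\seq\de$ of order type $\ka^+$.
\end{definition}

We will use the next lemma for both chain conditions and properness.

\begin{lemma}\label{lemma:avoid}
Let $\la A_\ga:\ga\in\Gamma\ra$ be almost disjoint. Let $\nu<\ka$, and let $\la Z_\zeta:\zeta<\ka\ra$ be pairwise disjoint sets of size at most $\nu$. Then there is a small $X\seq\Gamma$ such that for every small $F\seq\Gamma\bsl X$, there are $\ka$ many $\zeta$ with $Z_\zeta\cap\bigcup_{\ga\in F}A_\ga=\es$.
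\end{lemma}
\begin{proof}
Suppose not. Let $\nu^+<\ka$ be the next cardinal after $\nu$, finite or infinite. Recursively choose pairwise disjoint small sets $F_\eta\seq\Gamma$, for $\eta<\nu^+$, so that each $B_\eta:=\bigcup_{\ga\in F_\eta}A_\ga$ meets all but fewer than $\ka$ of the $Z_\zeta$. The set $Y=\bigcup_{\eta\neq\eta'}B_\eta\cap B_{\eta'}$ is small. So some $Z_\zeta$ is disjoint from $Y$ and meets every $B_\eta$. Then $|Z_\zeta|\geq\nu^+$, a contradiction.
\end{proof}

For the rest of this section, fix an almost disjoint club sequence $\A$ at $\ka$, and write $\lam=\ka^{++}$.

\begin{definition}
Given a set $I$, the poset $\Q(\A,I)$ consists of the pairs $(s,u)$ such that
\begin{enumerate}
\item $s\seq I\times(\lam\cap\cof(\ka))$ and $u\seq I\times(\lam\cap\cof(\ka^+))$ are small;
\item if $(i,\al)\in s$ and $(i,\de)\in u$, then $\al\notin A_\de$.
\end{enumerate}
The ordering is reverse inclusion in both coordinates. We write $\Q(\A)$ for $\Q(\A,\ka)$.
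\end{definition}

These posets are $\ka$-directed closed, and $\Q(\A)$ has size $\lam$.

\begin{lemma}\label{lemma:cc}
Among any $\ka^+$ conditions of $\Q(\A,I)$ there are two whose union is a condition.
\end{lemma}
\begin{proof}
Let $(s_\xi,u_\xi)$ be given for $\xi<\ka^+$. Let $I_\xi$ be the set of indices which it mentions. Let $a_\xi$ and $d_\xi$ be the sets of second coordinates of members of $s_\xi$ and $u_\xi$, respectively. We may assume that these three families are $\Delta$-systems with roots $I^*$, $a$ and $d$. We may also assume that $s_\xi\cap(I^*\times a)$, $u_\xi\cap(I^*\times d)$ and $|a_\xi|$ do not depend on $\xi$. Put $a'_\xi=a_\xi\bsl a$ and $d'_\xi=d_\xi\bsl d$.

Suppose that $\xi\neq\eta$, $(i,\al)\in s_\xi$, $(i,\de)\in u_\eta$ and $\al\in A_\de$. Then $i\in I^*$. We have $\al\notin a$, since otherwise $(i,\al)\in s_\eta$, and similarly $\de\notin d$. So it suffices to find $\xi\neq\eta$ with
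$$
a'_\xi\cap\bigcup_{\de\in d'_\eta}A_\de=\es\quad\text{and}\quad a'_\eta\cap\bigcup_{\de\in d'_\xi}A_\de=\es.
$$

Apply Lemma \ref{lemma:avoid} to $\la a'_\xi:\xi<\ka\ra$ to obtain $X$. Let $Y$ be the union of the sets $A_\ga\cap A_\de$ for distinct $\ga,\de\in\bigcup_{\xi<\ka}d'_\xi$, so that $|Y|\leq\ka$. Choose $\eta\geq\ka$ with $d'_\eta\cap X=\es$ and $a'_\eta\cap Y=\es$.

The first equation holds for $\ka$ many $\xi<\ka$, by the choice of $X$. Each member of $a'_\eta$ violates the second equation for at most one $\xi<\ka$, by the choice of $Y$. Since $a'_\eta$ is small, some $\xi<\ka$ satisfies both.
\end{proof}

\begin{lemma}\label{lemma:destroy}
$\Q(\A)$ preserves cofinalities and forces that $\Refl(\ka,\lam\cap\cof(\ka))$ fails.
\end{lemma}
\begin{proof}
The poset is $\ka$-closed and $\ka^+$-c.c., so it preserves cofinalities. For $i<\ka$, let $S_i$ be the set of $\al$ such that $(i,\al)\in s$ for some $(s,u)$ in the generic filter.

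Given a condition $(s,u)$ and a ground model club $C\seq\lam$, we can add $(i,\al)$ to $s$ for any $\al\in C\cap\cof(\ka)$ above the ordinals mentioned in $u$. Every club of the extension contains a ground model club, so $S_i$ is stationary.

Given $(s,u)$ and $\de\in\lam\cap\cof(\ka^+)$, we can add $(i,\de)$ to $u$ for any $i<\ka$ not mentioned in $s$. This forces $S_i\cap A_\de=\es$, so that $S_i$ does not reflect at $\de$. Finally, a subset of $\cof(\ka)$ cannot reflect at an ordinal of cofinality at most $\ka$. Hence the $S_i$ have no common reflection point.
\end{proof}

The preservation theorem of \cite{GS} now lets us improve the chain condition without losing reflection.

\begin{lemma}\label{lemma:knaster}
Assume $\CSR(\lam)$. There is a $\ka$-directed closed, $\ka^+$-c.c.\ poset $\mathbb L$ which preserves $\CSR(\lam)$ and forces that $\Q(\A)$ is $\ka^+$-Knaster.
\end{lemma}
\begin{proof}
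For $\ga<\lam$, let $\Q_\ga$ consist of the $(s,u)\in\Q(\A)$ with $s,u\seq\ka\times\ga$. Let $\mathbb L$ be the product, with small supports, of $\ka$ copies of $\Q_\ga$ for every $\ga<\lam$.

We may regard $\mathbb L$ as a subset of $\Q(\A,\lam\times\ka\times\ka)$ which contains the union of two of its members whenever that union is a condition. So $\mathbb L$ is $\ka^+$-c.c.\ by Lemma \ref{lemma:cc}. It has $\lam\leq 2^{\ka^+}$ factors, each of size at most $\ka^+$, so it is $\ka^+$-linked by Fact \ref{fact:EK}. By Fact \ref{fact:linked} it preserves $\CSR(\lam)$.

In the extension, $\A$ is still an almost disjoint club sequence and $\Q(\A)$ is unchanged. By density, each $\Q_\ga$ is the union of the $\ka$ generic filters added to it. Any $\ka^+$ conditions of $\Q(\A)$ lie in one $\Q_\ga$, and so $\ka^+$ of them lie in one filter.
\end{proof}

\section{Adding Almost Disjoint Clubs}\label{sec:adding}

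\subsection{A Single Club}

The next poset is a version of Baumgartner's forcing for adding a club with finite conditions \cite{Baumgartner}. Promises of a similar kind are used to destroy weak club guessing; see, for example, \cite{AM}. For other families of clubs with small intersections, see \cite{AS}.

Fix an ordinal $\de$, a club $D\seq\de$ of order type $\ka^+$, a set $\Gamma\seq\de$, and sets $A_\ga\seq\ga$ for $\ga\in\Gamma$. Let $E$ be the set of limit points of $D$ of cofinality $\ka$.

\begin{definition}
A condition in $\C=\C(D,\la A_\ga:\ga\in\Gamma\ra)$ is a small set $p$ of items of three kinds:
\begin{enumerate}
\item \emph{points} $\al\in E$;
\item \emph{gaps} $(\be,\be']$, where $\be<\be'$ are in $D$;
\item \emph{promises} $(\ga,e)$, where $\ga\in\Gamma$ and $e\seq\de$ is small.
\end{enumerate}
We require that no point of $p$ lies in a gap of $p$. We also require that for each promise $(\ga,e)$ of $p$, every point of $p$ in $A_\ga$ belongs to $e$. In this case we say that $\ga$ is \emph{promised} in $p$. The ordering is reverse inclusion.
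\end{definition}

Items are tagged with their kind, and gaps are coded by their endpoints. The union of a small directed set of conditions is a condition. Moreover, any condition $p$ can be extended in each of the following ways.
\begin{enumerate}
\item[(D1)] Add as a point any $\al\in E$ above all ordinals mentioned in $p$.
\item[(D2)] If $\al\in E$ is not a point of $p$, add a gap $(\be,\al]$. This is possible because $\al$ is a limit point of $D$ of cofinality $\ka$.
\item[(D3)] For $\ga\in\Gamma$, add the promise $(\ga,e)$, where $e$ is the set of points of $p$.
\end{enumerate}
Suppose that a filter meets the corresponding dense sets, and let $A_\de$ be the set of its points. Then $A_\de\seq E$ is unbounded in $\de$ and contains its limit points of cofinality $\ka$. It also has small intersection with each $A_\ga$.

For a point $\al$ of $p$, let $p|\al$ consist of the points and gaps of $p$ which lie below $\al$.

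\begin{lemma}\label{lemma:amalg}
Let $\al$ be a point of $p\in\C$. Suppose that $s\in\C$ contains $p|\al$ and mentions only ordinals below $\al$. Suppose also that no point of $s\bsl p$ lies in $A_\ga$ for any $\ga$ promised in $p$. Then $p\cup s\in\C$.
\end{lemma}
\begin{proof}
Since $\al$ is a point of $p$, a gap of $p$ which is not in $p|\al$ lies entirely above $\al$. It therefore contains no point of $s$. A point of $p$ which is not in $p|\al$ is at least $\al$. It therefore lies in no gap of $s$, and in no $A_\ga$ with $\ga$ promised in $s$. The promises of $p$ are kept by hypothesis.
\end{proof}

\begin{lemma}\label{lemma:proper}
If $\ka=\om$ and $\la A_\ga:\ga\in\Gamma\ra$ is almost disjoint, then $\C$ is proper.
\end{lemma}
\begin{proof}
Let $N\prec H(\chi)$ be countable and contain the data, and let $p\in\C\cap N$. Put $\al=\sup(N\cap\de)$. Then $\al\in E$ and $D\cap\al\seq N$. We show that the condition $p\cup\{\al\}$ is $N$-generic. Let $\D\in N$ be dense open, and let $r\leq p\cup\{\al\}$ be in $\D$.

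Note that $r|\al\in N$. Fix $\be\in N\cap\de$ above every $\ga\in N$ which is promised in $r$. For $s\supseteq r|\al$, let $Z(s)$ be the set of points of $s\bsl(r|\al)$. Let $\Sigma\in N$ be the set of $s\in\D$ such that $s\supseteq r|\al$, $|Z(s)|\leq|r|$, and $Z(s)$ lies above $\be$.

We have $r\in\Sigma$ and $Z(r)\cap N=\es$. By elementarity, every finite set is disjoint from $Z(s)$ for some $s\in\Sigma$. So $N$ contains a sequence $\la s_n:n<\om\ra$ from $\Sigma$ with the sets $Z(s_n)$ pairwise disjoint. The finite set $X$ of Lemma \ref{lemma:avoid} can be taken in $N$. Hence some $Z(s_n)$ misses $A_\ga$ for every $\ga\notin N$ which is promised in $r$. It misses the other promised sets because it lies above $\be$. By Lemma \ref{lemma:amalg}, $r$ is compatible with $s_n\in\D\cap N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pfa}]
Choose $A_\de$ by recursion on $\de\in\om_2\cap\cof(\om_1)$. At stage $\de$, apply $\PFA$ to the poset $\C$ for the sets already chosen, and to the $\om_1$ dense sets given by (D1)--(D3). This produces an almost disjoint club sequence $\A$ at $\om$. The poset $\Q(\A)$ is c.c.c.\ by Lemma \ref{lemma:cc}, and hence Knaster by $\mathsf{MA}_{\om_1}$. Now apply Lemma \ref{lemma:destroy}.
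\end{proof}

\subsection{The Iteration Theorem}

In the next definition, $\ka^+$ is computed in the ground model.

\begin{definition}
Let $\la A_\ga:\ga\in\Gamma_0\ra$ be almost disjoint, with $A_\ga\seq\ga$. An \emph{admissible iteration} over this family is an iteration $\B=\B_\ell$ with supports of size at most $\ka$, in which each coordinate $\tau<\ell$ is designated to be of one of the following types.
\begin{enumerate}
\item \emph{Collapse}: the iterand is $\Col(\ka^+,\de)$ for some $\de$.
\item \emph{Cohen}: the iterand is $\Add(\ka,\ka^+)$.
\item \emph{Club}: we are given an ordinal $\de_\tau$ and a $\B_\tau$-name $\dot D_\tau$ for a club in $\de_\tau$ of order type $\ka^+$. The iterand is the poset $\C$ for $\dot D_\tau$ and the family consisting of the $A_\ga$ for $\ga\in\Gamma_0$ and the generic sets $A_{\de_{\tau'}}$ for club coordinates $\tau'<\tau$.
\end{enumerate}
We require that coordinate $0$ is Cohen, and that the $\de_\tau$ are strictly increasing and lie above all members of $\Gamma_0$.
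\end{definition}

An admissible iteration is $\ka$-directed closed, with lower bounds given by coordinatewise unions. In particular, conditions in the Cohen and club iterands are ground model objects.

For uncountable $\ka$ we need a substitute for the preservation of properness. The proof below adapts the diamond-guided fusion arguments of Ros\l anowski and Shelah \cite{RS} and Eisworth \cite{Eisworth}. A condition in the model $N$ must respect promises made outside $N$, so we cannot choose it in advance. Instead, a Cohen function indexed outside $N$ makes the choice.

\begin{theorem}\label{thm:iteration}
Let $\ka$ be inaccessible and let $\B$ be admissible. Suppose that $N\prec H(\chi)$ contains the data, $|N|=\ka$, and ${}^{<\ka}N\seq N$. Then every $p\in\B\cap N$ has an $(N,\B)$-generic extension.
\end{theorem}
\begin{proof}
Let $\xi=N\cap\ka^+$, which has cofinality $\ka$. Let $\dot f:\ka\to\ka$ name the $\xi$th function added at coordinate $0$. Enumerate $\B\cap N$ as $\la s_j:j<\ka\ra$. Let $\la w_i:i<\ka\ra$ be a continuous increasing sequence of small sets, with $0\in w_0$, whose union is the set of Cohen and club coordinates in $N$. For a club coordinate $\tau\in N$, put $\al_\tau=\sup(N\cap\de_\tau)$.

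\smallskip
\emph{The condition.} Define $p_t\in\B\cap N$ for $t\in{}^{<\ka}\ka$ as follows. Let $p_\es=p$, and take coordinatewise unions at limits. Suppose that $t$ has length $i$ and that $j<\ka$.
\begin{itemize}
\item For $\tau\in w_i$, let $p_{t^\frown j}(\tau)=p_t(\tau)$.
\item For $\tau\notin w_i$, let $p_{t^\frown j}(\tau)$ name $s_j(\tau)$ if $s_j(\tau)\leq p_t(\tau)$, and $p_t(\tau)$ otherwise.
\end{itemize}
Each step can be carried out in $N$, by its closure. The supports of these conditions are subsets of $N$.

Now define $q$ with support contained in $N$. Let $q(0)=p(0)$. For $0<\tau\in N\cap\ell$, let $q(\tau)$ name
$$
\bigcup_{i<\ka}p_{\dot f\res i}(\tau).
$$
This is a condition: the collapse iterands are $\ka^+$-closed, and at the other coordinates the sequence is eventually constant. At a club coordinate we also add the point $\al_\tau$ to $q(\tau)$, provided that the result is a condition. Clearly $q\leq p$.

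We prove by induction on $\sigma\in N\cap(\ell+1)$ that $q\res\sigma$ is $(N,\B_\sigma)$-generic. We may assume $\sigma>0$.

Let $\tau\in N\cap\sigma$ be a club coordinate. By induction, $q\res\tau$ forces that $N[\dot G_\tau]$ and $N$ have the same ordinals. It therefore forces that $\al_\tau$ is the $\xi$th member of $\dot D_\tau$ and that $\dot D_\tau\cap\al_\tau\seq N$. The eventual value of $p_{\dot f\res i}(\tau)$ lies in $N[\dot G_\tau]$. So by (D1), $q\res\tau$ forces that $\al_\tau$ is a point of $q(\tau)$.

Fix a dense open $\D\seq\B_\sigma$ in $N$, and fix $r\leq q\res\sigma$ in $\D$. We must find a member of $\D\cap N$ compatible with $r$.

\smallskip
\emph{Step 1: deciding a small part of $r$.} After extending $r$, we may assume that there are $i<\ka$, a small set $u\seq\sigma$ of Cohen and club coordinates, and a ground model sequence $\la a_\tau:\tau\in u\ra$ such that
\begin{enumerate}
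\item[(a)] $r\res\tau\Vdash r(\tau)=\check a_\tau$ for all $\tau\in u$;
\item[(b)] $u\cap N=w_i\cap\sigma$;
\item[(c)] if $\tau\in u$ and $\de_{\tau'}$ is promised in $a_\tau$, then $\tau'\in u$;
\item[(d)] the $\xi$th function in $a_0$ is a sequence $t$ of length exactly $i$.
\end{enumerate}
To see this, construct $r_n,u_n,i_n$ for $n<\om$, starting from $r$, $\{0\}$ and $0$. By $\ka$-closure, choose $r_{n+1}\leq r_n$ so that $r_{n+1}\res\tau$ decides $r_n(\tau)$ for every $\tau\in u_n$. Choose $i_{n+1}>i_n$ so large that $u_n\cap N\seq w_{i_{n+1}}$ and the $\xi$th function in $r_{n+1}(0)$ has domain contained in $i_{n+1}$. Extend that function to have domain $i_{n+1}$. Obtain $u_{n+1}$ from $u_n$ by adding $w_{i_{n+1}}\cap\sigma$ and each $\tau'$ such that $\de_{\tau'}$ is promised in one of the decided values. Taking unions gives (a)--(d).

\smallskip
\emph{Step 2: reflecting $r$ into $N$.} For Cohen $\tau\in u\cap N$, let $b_\tau=a_\tau\cap N$. For club $\tau\in u\cap N$, recall that $\al_\tau$ is a point of $a_\tau$. Let $b_\tau=a_\tau|\al_\tau$, and fix $\be_\tau\in N\cap\de_\tau$ above every $\ga\in N$ which is promised in $a_\tau$. The sequences of the $b_\tau$ and the $\be_\tau$ belong to $N$.

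Let $\nu<\ka$ bound the total number of points in the $a_\tau$. Let $\Sigma$ be the set of $s\in\D$ for which there is a sequence $\la a^s_\tau:\tau\in u\cap N\ra$ satisfying the following.
\begin{enumerate}
\item[(i)] For $\tau\in u\cap N$, we have $s\res\tau\Vdash s(\tau)=\check a^s_\tau$ and $b_\tau\seq a^s_\tau$.
\item[(ii)] For club $\tau\in u\cap N$, the points of $a^s_\tau\bsl b_\tau$ lie above $\be_\tau$. The set $Z(s)$ of all these points, for all such $\tau$, has size at most $\nu$.
\item[(iii)] For $\tau\in\sigma\bsl w_i$, we have $s\res\tau\Vdash s(\tau)\leq p_t(\tau)$.
\end{enumerate}
Then $\Sigma\in N$. Also $r\in\Sigma$; here (iii) holds because $r\leq q\res\sigma$ and $r(0)$ forces $\dot f\res i=t$.

Since $Z(r)\cap N=\es$, elementarity shows that every small set is disjoint from $Z(s)$ for some $s\in\Sigma$. Hence $N$ contains a $\ka$-sequence of members of $\Sigma$ whose sets $Z(s)$ are pairwise disjoint. Apply Lemma \ref{lemma:avoid} to these sets and $\la A_\ga:\ga\in\Gamma_0\ra$. The exceptional set $X$ can be taken in $N$, and then $X\seq N$. We thus find $s\in\Sigma\cap N$ such that $Z:=Z(s)$ satisfies
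\begin{enumerate}
\item[(iv)] $Z\cap A_\ga=\es$ whenever $\ga\in\Gamma_0\bsl N$ is promised in some $a_\tau$;
\item[(v)] $Z$ contains no point of any $a_\tau$ with $\tau\in u$.
\end{enumerate}
Indeed, (iv) holds for $\ka$ many terms of the sequence, and (v) fails for fewer than $\ka$. Fix $j$ with $s=s_j$.

\smallskip
\emph{Step 3: amalgamation.} Define $r'$ as follows.
\begin{itemize}
\item $r'(0)$ is $a_0\cup a^s_0$ together with the value $\dot f(i)=j$.
\item For the other $\tau\in u\cap N$, $r'(\tau)=a_\tau\cup a^s_\tau$.
\item For club $\tau\in u\bsl N$, $r'(\tau)$ names an extension of $a_\tau$ by gaps which forces $Z\cap A_{\de_\tau}=\es$. This exists by (v) and (D2).
\item At all remaining coordinates, $r'(\tau)=r(\tau)$.
\end{itemize}
We check by induction on $\tau\leq\sigma$ that $r'\res\tau$ is a condition below $r\res\tau$ and $s\res\tau$. Limit steps are immediate. So are coordinates outside $N$, where $s$ is trivial.

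At a Cohen coordinate $\tau\in u\cap N$ we have $a_\tau\cap N\seq a^s_\tau\seq N$, so the union is a function. At coordinate $0$, the value $\dot f(i)$ is still free, by (d) and because $\xi\notin N$.

At a club coordinate $\tau\in u\cap N$, we apply Lemma \ref{lemma:amalg} with the point $\al_\tau$. Let $\ga$ be promised in $a_\tau$. We must see that the points of $a^s_\tau\bsl a_\tau$ avoid $A_\ga$.
\begin{itemize}
\item If $\ga\in N$, these points lie above $\ga$ by (ii).
\item If $\ga\in\Gamma_0\bsl N$, use (iv).
\item Otherwise $\ga=\de_{\tau'}$ for some $\tau'<\tau$ outside $N$. Then $\tau'\in u$ by (c), so $r'\res\tau$ forces $Z\cap A_\ga=\es$.
\end{itemize}

Finally, let $\tau\in N\bsl u$, so that $\tau\notin w_i$. Then $r'\res\tau$ forces $\dot f\res(i+1)=t^\frown j$. By (iii) it also forces $p_{t^\frown j}(\tau)=s(\tau)$. Hence it forces $r'(\tau)\leq q(\tau)\leq s(\tau)$.

Thus $r'$ extends both $r$ and $s\in\D\cap N$.
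\end{proof}

\begin{lemma}\label{lemma:preserve}
Let $\ka$ be $\om$ or inaccessible, and let $\B$ be admissible. Then every set of ordinals of size $\ka$ in the extension is covered by a ground model set of size $\ka$. Moreover, $\B$ preserves all stationary subsets of $\ka^+$.
\end{lemma}
\begin{proof}
If $\ka=\om$, then $\B$ is a countable support iteration of proper posets, by induction and Lemma \ref{lemma:proper}.

Suppose that $\ka$ is inaccessible. Covering is immediate from Theorem \ref{thm:iteration}. If $S\seq\ka^+\cap\cof(\ka)$ is stationary, then any given condition and name for a club belong to a model $N$ as in that theorem with $N\cap\ka^+\in S$. A generic condition forces $N\cap\ka^+$ into the club. Stationary subsets of $\ka^+\cap\cof(<\ka)$ are preserved by Fact \ref{fact:closed}.
\end{proof}

\section{The Models}\label{sec:models}

\subsection{Double Successors of Regular Cardinals}\label{ss:regular}

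Let $\lam>\ka$ be weakly compact. We may assume that $2^\lam=\lam^+$, since this can be forced by a $\lam^+$-directed closed poset.

Define an admissible iteration $\B$ of length $\lam$ over the empty family. It begins with $\Add(\ka,\ka^+)$. Then, for each $\de<\lam$ with $\cf^V(\de)>\ka$, in increasing order, it performs three steps:
$$
\Col(\ka^+,\de),\qquad \Add(\ka,\ka^+),\qquad\text{a club step for }\de.
$$
By Lemma \ref{lemma:preserve}, $\de$ has cofinality $\ka^+$ after the first two steps, so a club $D\seq\de$ is available for the third.

The initial segments of $\B$ have size $<\lam$, and direct limits are taken at cofinalities above $\ka$. So $\B$ is $\lam$-c.c., and we may take $\B\seq V_\lam$. Let $G$ be $\B$-generic. In $V[G]$ we have $\lam=\ka^{++}$, $\lam^{<\lam}=\lam$ and $2^\lam=\lam^+$. The ordinals below $\lam$ of cofinality $\ka^+$ are exactly those treated by the iteration. Hence the generic sets form an almost disjoint club sequence $\A$ at $\ka$.

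Let $\de\in(\ka,\lam)$ be inaccessible, and factor $\B$ as $\B_\de\ast\Col(\ka^+,\de)\ast\dot{\mathbb T}$. By the covering property in Lemma \ref{lemma:preserve}, the tail $\mathbb T$ is equivalent to an iteration with supports of size at most $\ka$ in the intermediate model. It begins with a Cohen coordinate, so it is admissible over the sets added by $\B_\de$. In that model $\de$ has cofinality $\ka^+$. Lemma \ref{lemma:preserve} therefore gives
\begin{equation}\tag{$*$}
\dot{\mathbb T}\text{ is forced to preserve all stationary subsets of }\de.
\end{equation}

Over $V[G]$ we use Magidor's club adding iteration \cite{Magidor}. For $\al\leq\lam^+$, a condition in $\ps_\al$ is a function $p$ with $\dom(p)\in[\al]^{<\lam}$ such that each $p(\be)$ is a closed bounded subset of $\lam$ and
$$
p\res\be\Vdash_{\ps_\be}\dot S_\be\text{ reflects at every member of }p(\be)\cap\cof(\ka^+).
$$
Here $\dot S_\be$ is a $\ps_\be$-name for a stationary subset of $\lam\cap\cof(\leq\ka)$, chosen by bookkeeping. The ordering is coordinatewise end-extension.

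Descending sequences of length at most $\ka$ have greatest lower bounds, namely the coordinatewise closures of their unions. In fact $\ps_\al$ is $\ka^+$-directed closed. It has size at most $\lam$ when $\al<\lam^+$, and $\ps_{\lam^+}$ is $\lam^+$-c.c.\ by a $\Delta$-system argument. We check that Magidor's proof of distributivity works over our preparation.

\begin{lemma}\label{lemma:distributive}
For every $\al<\lam^+$, $\ps_\al$ is $\lam$-distributive in $V[G]$.
\end{lemma}
\begin{proof}
Assume this for all $\be<\al$. Let $p\in\ps_\al$, and let $\la\D_\xi:\xi<\ka^+\ra$ be dense open sets. In $V$, let $M$ be the transitive collapse of an elementary submodel of a large $H(\chi)$. Choose it of size $\lam$, closed under sequences of length $<\lam$, and containing $\B$, $\al$, and $\B$-names in $H(\lam^+)$ for these objects and for $\la\dot S_\be:\be<\al\ra$. Take $k:M\to N$ as in Fact \ref{fact:wc}. By $(*)$ and elementarity, in $N$ we have
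$$
k(\B)=\B\ast\Col(\ka^+,\lam)\ast\dot{\mathbb T},
$$
where $\dot{\mathbb T}$ is forced to preserve stationary subsets of $\lam$.

By Fact \ref{fact:absorb} in $N[G]$, we may replace the middle factor by $\ps_\al\times\Col(\ka^+,\lam)$. Force with this product over $V[G]$ to obtain $H\times h$ with $p\in H$, and then force with $\mathbb T$. This gives an $N$-generic $G^*\seq k(\B)$ and a lift $k:M[G]\to N[G^*]$ which belongs to $N[G^*]$.

For $\be<\al$, let $H_\be=H\cap\ps_\be$ and $S_\be=\dot S_\be[H_\be]$. In $V[G][H_\be]$ we have $\lam=\ka^{++}$ by induction, and $(\ps_\al/H_\be)\times\Col(\ka^+,\lam)$ is $\ka^+$-closed. By Fact \ref{fact:closed}, $S_\be$ is stationary in $V[G][H\times h]$. It is therefore stationary in $N[G][H\times h]$, and hence in $N[G^*]$.

In $N[G^*]$, define $q$ with domain $k[\al]$ by
$$
q(k(\be))=\{\lam\}\cup\bigcup\{r(\be):r\in H,\ \be\in\dom(r)\}.
$$
We verify by induction on the coordinates that $q\in k(\ps_\al)$. Suppose that $q\res k(\be)$ is a condition. It is a lower bound of $k[H_\be]$. So it forces the required reflection at the ordinals below $\lam$, and it forces $S_\be\seq k(\dot S_\be)$. By elementarity $k(\ps_\be)$ is $k(\lam)$-distributive, so it keeps $S_\be$ stationary in $\lam$. Hence $q\res k(\be)$ also forces that $k(\dot S_\be)$ reflects at $\lam$.

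Thus $q$ is a lower bound of $k[H]$. It extends $k(p)$ and lies in $k(\D_\xi)$ for every $\xi<\ka^+$. By elementarity, $p$ has an extension in $\bigcap_{\xi<\ka^+}\D_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $W_0$ be the extension of $V[G]$ by $\ps_{\lam^+}$. By Lemma \ref{lemma:distributive} and the chain condition, this poset is $\lam$-distributive and preserves cofinalities. Every subset of $\lam$ appears at a stage below $\lam^+$. So the bookkeeping can ensure that every stationary subset of $\lam\cap\cof(\leq\ka)$ in $W_0$ is some $S_\be$. Hence $W_0$ satisfies $\CSR(\lam)$ and $2^\lam=\lam^+$, and $\A$ is still an almost disjoint club sequence there.

Force over $W_0$ with the poset $\mathbb L$ of Lemma \ref{lemma:knaster}. In the resulting model (1) holds, and $\Q(\A)$ witnesses (2) by Lemma \ref{lemma:destroy}. All of the posets used were $\ka$-directed closed.
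\end{proof}

\subsection{Down to $\aleph_{\om+2}$}\label{ss:down}

We now prove Theorem \ref{thm:singular}. The plan is to force with $\Q(\A)$ \emph{before} singularizing $\ka$, and then to find a model of $\CSR(\aleph_{\om+2})$ between the ground model and the final model.

By \cite{Laver}, we may assume that the supercompactness of $\ka$ is indestructible under $\ka$-directed closed forcing. Let $\lam>\ka$ be weakly compact, and construct $W_0$ as in Subsection \ref{ss:regular}. Let $W=W_0[g]$, where $g=\la g_\eta:\eta<\lam^+\ra$ is $\Add(\ka,\lam^+)$-generic. In $W$, $\ka$ is supercompact, $2^\lam=\lam^+$, and there is an almost disjoint club sequence at $\ka$. By Fact \ref{fact:linked}, $\CSR(\lam)$ holds in $W$.

\subsubsection{Obtaining the guiding generic}

We alter a Cohen generic as in Gitik and Sharon \cite{GitikSharon}; see also \cite[Section 4]{GS}.

\begin{lemma}\label{lemma:j}
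In $W$ there is an elementary $j:W\to M$ with critical point $\ka$ such that
\begin{enumerate}
\item $j(\ka)>\lam$, ${}^\lam M\seq M$, and $|j(\lam^+)|=\lam^+$;
\item every member of $V^M_{j(\ka)}$ has the form $j(f)(\ka)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j_0:W\to M_0[j_0(g)]$ be the ultrapower by a normal fine measure on $P_\ka(\lam)$, where $M_0$ is the image of $W_0$. Then $j_0$ is continuous at $\lam^+$, and $|j_0(\lam^+)|=\lam^+$. The forcing which adds $j_0(g)$ is $j_0(\ka)$-closed in $M_0$. So $M_0$ contains all $\lam$-sequences of ordinals from $W$.

Enumerate $j_0(\ka)$ as $\la x_\eta:\eta<\lam^+\ra$. Obtain $g^*$ from $j_0(g)$ by changing the value of the $j_0(\eta)$th function at $\ka$ to $x_\eta$, for every $\eta$. For $\zeta<\lam^+$, the changes below $j_0(\zeta)$ form a single condition in $M_0$, so $g^*\res j_0(\zeta)$ is $M_0$-generic. By continuity and the chain condition, $g^*$ is $M_0$-generic.

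No value at an argument below $\ka$ was changed. Hence $j_0\res W_0$ lifts to $j:W\to M:=M_0[g^*]$, which satisfies (1). Each $x_\eta$ is $j(g_\eta)(\ka)$. Composing with an enumeration of $V_\ka$ gives (2).
\end{proof}

By (1), the poset $\Col^M(\ka^{+3},<j(\ka))$ is $\lam^+$-closed in $W$ and has at most $\lam^+$ dense subsets in $M$. Fix an $M$-generic filter $G^g\in W$ for it.

\subsubsection{Destroying reflection while preserving the guiding generic}

Let $I$ be the set of Mahlo $\al<\ka$ at which there is an almost disjoint club sequence, and choose one such sequence $\A_\al$ for each $\al\in I$. By the closure of $M$, we have $\ka\in j(I)$. Moreover, $\A_\ka:=j(\la\A_\al:\al\in I\ra)(\ka)$ is an almost disjoint club sequence at $\ka$ in $W$.

Let $\R$ be the Easton support iteration which forces with $\Q(\A_\al)$ at each $\al\in I\cup\{\ka\}$. For Mahlo $\al\leq\ka$, the poset $\R\res\al$ is $\al$-c.c.\ of size at most $\al$, and it keeps $\al$ inaccessible. So Lemma \ref{lemma:cc} applies at each stage, and the $\al$th iterand is $\al$-directed closed and $\al^+$-c.c. In particular, $\R$ is $\ka^+$-c.c.

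Let $K$ be $\R$-generic over $W$. By Lemma \ref{lemma:destroy}, in $W[K]$ there are stationary sets $S_i\seq\lam\cap\cof(\ka)$, for $i<\ka$, with no common reflection point.

\begin{lemma}\label{lemma:lift}
In $W[K]$, $j$ lifts to $j:W[K]\to M[j(K)]$ in such a way that $G^g$ is generic over $M[j(K)]$.
\end{lemma}
\begin{proof}
Write $j(\R)=\R\ast\dot\R_1\ast\dot\R_2$, where $\dot\R_2$ is the iterand at $j(\ka)$. The filter $K$ is generic over $M[G^g]\seq W$, and $M[K]$ is closed under $\lam$-sequences in $W[K]$. Thus $\R_1$ is $\lam^+$-closed in $W[K]$. It has at most $|j(\lam^+)|=\lam^+$ dense subsets in $M[G^g][K]$. So we can build a generic $K_1$ over that model, and lift $j$ to $W[K\res\ka]$.

The pointwise image of the last generic in $K$ is a directed subset of $\R_2$ of size $\lam$, and it belongs to $M[K][K_1]$. It therefore has a lower bound. By the same counting, build $K_2\seq\R_2$ which contains this bound and is generic over $M[G^g][K][K_1]$. Now $j$ lifts with $j(K)=K\ast K_1\ast K_2$. By the product lemma, $G^g$ is generic over $M[j(K)]$.
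\end{proof}

\subsubsection{The two Prikry forcings}

Let $W'$ be either $W$ or $W[K]$. We define Prikry forcing with collapses $\M^{W'}$ in $W'$. In both cases, the collapses and cardinal successors are \emph{computed in $W$}.

A \emph{stem} is a sequence $s=\la f_0,\al_1,f_1,\dots,\al_m,f_m\ra$. Here $\al_1<\dots<\al_m<\ka$ are Mahlo in $W$, and $f_i\in\Col^W(\al_i^{+3},<\al_{i+1})$. We read $\al_0^{+3}$ as $\om$ and $\al_{m+1}$ as $\ka$. We write $s'\leq^*s$ if $s'$ has the same ordinals as $s$ and stronger collapses.

An \emph{upper part} is a function $F\in W'$ on a set of such Mahlo cardinals, with $F(\al)\in\Col^W(\al^{+3},<\ka)$, $\ka\in\dom(j(F))$ and $j(F)(\ka)\in G^g$. We write $F'\leq F$ if $\dom(F')\seq\dom(F)$ and $F'(\al)\leq F(\al)$ on $\dom(F')$.

A condition is a pair $(s,F)$, where $F$ is always understood to be restricted to those $\al$ with $s\in V_\al$. We let $(t,F')\leq(s,F)$ if $F'\leq F$ and $t$ consists of some $s'\leq^*s$ followed by finitely many pairs $(\al,f)$ with $\al\in\dom(F)$ and $f\leq F(\al)$. If there are $n$ such pairs, this is an \emph{$n$-step extension}.

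Conditions with the same stem are compatible, so $\M^{W'}$ is $\ka$-linked. The poset $\M^W$ is the usual one, as in \cite{GS}. The collapses need not be closed in $W[K]$, so we check that the usual analysis still applies.

Every subset of $G^g$ of size $\ka$ in $W'$ has a lower bound in $G^g$. In $W$ this follows from the closure of $M$, and in $W[K]$ it then follows from the chain condition of $\R$. By Lemma \ref{lemma:j}(2), each member of $G^g$ is represented by an upper part. Consequently, upper parts $F_s$ indexed by the stems have a \emph{diagonal bound}. This is an upper part $F$ such that $\al\in\dom(F_s)$ and $F(\al)\leq F_s(\al)$ whenever $\al\in\dom(F)$ and $s\in V_\al$.

\begin{lemma}\label{lemma:prikry}
Let $\D\in W'$ be an open subset of $\M^{W'}$. There is an upper part $F$ with the following property. If $(s,F)$ has an extension in $\D$, then there are $s'\leq^*s$ and $n<\om$ such that every $n$-step extension of $(s',F)$ is in $\D$.
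\end{lemma}
\begin{proof}
Let $Y_0$ be the set of stems of members of $\D$. Let $Y_{n+1}$ be the set of stems $s$ such that $s^\frown(\ka,f)\in j(Y_n)$ for some $f\in G^g$. Each $Y_n$ is downward closed under $\leq^*$.

Since $G^g$ is generic over the target of $j$, we can choose for each $s$ an upper part $F_s$ such that, for all $n$ and all $\al\in\dom(F_s)$:
\begin{itemize}
\item if $s\in Y_0$, then $(s,F_s)\in\D$;
\item if $s\in Y_{n+1}$, then $s^\frown(\al,F_s(\al))\in Y_n$;
\item if $s\notin Y_{n+1}$, then $s^\frown(\al,f)\notin Y_n$ for all $f\leq F_s(\al)$.
\end{itemize}
Let $F$ be a diagonal bound. Suppose that $(s,F)$ has an $n$-step extension in $\D$. Removing the new pairs one at a time, the third clause gives $s'\leq^*s$ in $Y_n$. By the first two clauses, every $n$-step extension of $(s',F)$ is in $\D$.
\end{proof}

Apply the lemma to the set of conditions forcing a sentence and to the set forcing its negation. This gives the Prikry property: every condition has a $0$-step extension which decides the sentence.

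\begin{lemma}\label{lemma:submodel}
If $J$ is $\M^{W[K]}$-generic over $W[K]$, then $\bar J:=J\cap\M^W$ is $\M^W$-generic over $W$.
\end{lemma}
\begin{proof}
The two posets have the same stems. So conditions of $\M^W$ which are compatible in $\M^{W[K]}$ are compatible in $\M^W$. It remains to see that each dense open $\D\seq\M^W$ in $W$ is predense in $\M^{W[K]}$.

Let $(s,F')\in\M^{W[K]}$. Apply Lemma \ref{lemma:prikry} in $W$ to $\D$ and $s$, obtaining $F$, $s'$ and $n$. Choose $F''\leq F,F'$ in $W[K]$, and an $n$-step extension $(t,F'')$ of $(s',F'')$. Then $(t,F)\in\D$, and $(t,F'')$ extends both $(t,F)$ and $(s,F')$.
\end{proof}

Fix $J$ and $\bar J$ as in the lemma, and let $\la\al_m:0<m<\om\ra$ be the Prikry sequence.

\begin{lemma}\label{lemma:cardinals}
$W[\bar J]$ and $W[K][J]$ have the same cardinals. In both models, $\ka=\aleph_\om$ is strong limit and $\lam=\aleph_{\om+2}$.
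\end{lemma}
\begin{proof}
Both are $\ka^+$-c.c.\ extensions of $W$. In $W[\bar J]$, the only possible uncountable cardinals below $\ka$ are the $\al_m^{+e}$ for $m>0$ and $e\leq3$. So it suffices to show that these are cardinals in $W[K][J]$, and that $\ka$ is strong limit there.

Let $\al<\ka$ be Mahlo in $W$. By term forcing, $\R$ is a projection of each of the following products in $W$:
\begin{itemize}
\item the $\al$-c.c.\ poset $\R\res\al$ times an $\al$-closed poset;
\item the $\al^+$-c.c.\ poset $\R\res(\al+1)$ times an $\al^{+3}$-closed poset.
\end{itemize}
Easton's lemma now has two consequences. First, $\Col^W(\al^{+3},<\ka)$ is $\al^+$-distributive in $W[K]$. Second, let
$$
L_n=\prod_{i<n}\Col^W(\al_i^{+3},<\al_{i+1}).
$$
Then $\R\times L_n$ preserves $\al_m^{+e}$ for $0<m\leq n$ and $e\leq3$. Here we use that $L_m$ is $\al_m$-Knaster of size $\al_m$, while the remaining factors of $L_n$ are $\al_m^{+3}$-closed.

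It now suffices to show that every bounded subset of $\ka$ in $W[K][J]$ lies in the extension of $W[K]$ by some $L_n$. Work in $W[K]$ below a condition $(l^\frown(\al,f),F)$, where $\al=\al_n$ and $l\in L_n$. Let $\dot x$ name a subset of $\al$.

For $\eta<\al$ and $l'\leq l$, consider the set of $f'\leq f$ such that some $(l''{}^\frown(\al,f'),F')$ with $l''\leq l'$ decides ``$\eta\in\dot x$''. By the Prikry property, this set is dense open below $f$. There are $\al$ such sets, so some $f^*$ lies in all of them. Let $F^*\leq F$ be below all of the witnessing upper parts. Then $(l^\frown(\al,f^*),F^*)$ forces that $\dot x$ is computed from the generic for $L_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Our model is $W[\bar J]$. Since $\M^W$ is $\ka$-linked, Fact \ref{fact:linked} gives $\CSR(\aleph_{\om+2})$ there.

The model $W[\bar J]$ lies between $W$ and its $\ka^+$-c.c.\ extension $W[K][J]$. So $W[K][J]$ is a generic extension of $W[\bar J]$ by a $\ka^+$-c.c.\ quotient. By Lemma \ref{lemma:cardinals}, no cardinals are collapsed in this extension.

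The sets $S_i$, for $i<\ka$, remain stationary in $W[K][J]$ because $\M^{W[K]}$ is $\ka^+$-c.c. They now consist of ordinals of cofinality $\om$, and they still have no common reflection point. Thus $\CSR(\aleph_{\om+2})$ fails in $W[K][J]$. The required poset is the quotient below a condition which forces these facts.
\end{proof}

We end with two questions. Our counting in Lemma \ref{lemma:avoid} uses that $\nu^+<\ka$ whenever $\nu<\ka$.

\begin{que}
Can an $\om_2$-c.c.\ poset destroy $\CSR(\om_3)$?
\end{que}

\begin{que}
Can the poset in Theorem \ref{thm:singular} be $\aleph_{\om+1}$-Knaster? Can it add no bounded subsets of $\aleph_\om$?
\end{que}

\end{document}
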